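\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hp}{H_{\mathrm p}}
\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\HI}{H_{\mathrm I}}
\newcommand{\bH}{\bar H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\Large\bf Ground state expectations in the Nelson model --\\
Gibbs averages from the eigenvalue equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
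\maketitle

\begin{abstract}
Betz, Hiroshima, L\H{o}rinczi, Minlos and Spohn expressed the expectation of
any bounded field observable in the ground state of the Nelson Hamiltonian as
an average over particle paths. We give a short proof of their formula under
the original hypotheses. The eigenvalue equation identifies the normally
ordered correlation functions with moments of the path measure, and
inclusion--exclusion turns this identity into the formula. The proof stays in
Fock space and needs neither Gaussian integration nor a finite volume
approximation.
\end{abstract}

\section{Introduction}

In the Nelson model a quantum particle is coupled linearly to a scalar Bose
field. Its ground state $\Psi$ determines a probability measure $\cN$ on the
paths of the particle, which is a Gibbs measure for a pair potential. The
central result of Betz, Hiroshima, L\H{o}rinczi, Minlos and Spohn
\cite[Theorem 5.1]{BHLMS} says that $\cN$ in turn determines the whole state of
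the field. The past and the future of a path $q$ each produce a coherent
vector, $\eps_q^-$ and $\eps_q^+$, and the expectation of a bounded observable
$B$ is the $\cN$-average of $\ip{\eps_q^-}{B\eps_q^+}/\ip{\eps_q^-}{\eps_q^+}$.

The original proof represents the field by an infinite-dimensional
Ornstein--Uhlenbeck process and approximates $\Psi$ by applying $e^{-TH}$ to
the uncoupled ground state. It then computes the law of the process conditioned
on its value at time zero, integrates out the field, Wick orders the result and
joins two half-line integrals. This gives the formula for finite $T$. Finally
$T$ is sent to infinity in the vector, the integrand and the measure together.
The later treatments known to us, for this and for related models
\cite{LHB,HLT,HHL,HM}, have the same architecture: a Feynman--Kac formula for
the coupled system, an identity for finite $T$, and a limit theorem for the
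finite volume measures.

The purpose of this paper is to show that none of these three stages is needed
to derive the formula. The only property of $\cN$ that we use is the one by
which it is defined in \cite{BHLMS}, namely its finite-dimensional
distributions. The eigenvalue equation is a recursion for the vectors
$a_{k_1}\cdots a_{k_n}\Psi$. Once it is solved, the scalar products of these
vectors are $\cN$-averages by definition. The identity $(1-1)^n=0$ for $n\geq1$
then converts them into the kernel of the reduced density matrix of the field.
The denominator $\ip{\eps_q^-}{\eps_q^+}$ appears as the sum of an alternating
exponential series.

The ingredients are old. The recursion is the iterated pull-through formula.
Its solution by products of resolvents goes back to Fr\"ohlich
\cite{Fr73,Fr74}; see Dybalski and Pizzo \cite{DP}, and \cite{Hi,DM} for other
models. Closest to our second step is a remark of Hiroshima, L\H{o}rinczi and
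Takaesu \cite[end of Section 2.2]{HLT}. They argue in the opposite direction,
and recover the pull-through expression for the mean boson number from its
Gibbs average. The inversion is the classical passage from correlation
functions to probabilities for point processes \cite[Section 5.4]{DVJ}. In
quantum optics it is known as the normally ordered expansion of the vacuum
projection \cite{CG}, and a formula of the present shape is called a positive
$P$-representation \cite{DG}. Our contribution is the observation that these
ingredients combine to a proof for every bounded $B$. We have not found this
argument in the literature.

Sections \ref{S2} and \ref{S3} contain the definitions, Section \ref{S4} the
theorem and its proof, and Section \ref{S5} two by-products. For completeness,
the Appendix recalls why $\cN$ exists and is the limit of the finite volume
Gibbs measures. That construction, which the statement of the theorem
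presupposes, is the one of \cite{BHLMS}, and we claim no simplification of it.

\section{The Hamiltonian in Fock space}\label{S2}

Let $\F$ be the symmetric Fock space over $L^2(\R^d)$. On
$\cH=L^2(\R^d)\otimes\F$ consider
\[
H=H_0+\HI,\qquad H_0=\Hp\otimes1+1\otimes\Hf,
\]
where $\Hp=-\frac12\Delta+V$, $\Hf=\int\om(k)a_k^*a_k\,dk$, and
\[
\HI=\int\bigl(\overline{v_x(k)}\,a_k+v_x(k)\,a_k^*\bigr)\,dk,\qquad
v_x(k)=\frac{\hat\varrho(-k)e^{-ikx}}{\sqrt{2\om(k)}} .
\]
Here $x$ is the position of the particle. For fixed $k$, the bounded operator
of multiplication by $x\mapsto v_x(k)$ is written $v(k)$. Scalar products are
linear in the second entry.

The hypotheses are those of \cite{BHLMS}. The negative part of $V$ belongs to
the Kato class, its positive part does so locally, and $\Hp$ has a unique
ground state $\psi_0$. The function $\varrho$ is real, $\om$ is even and
positive almost everywhere, and
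$\hat\varrho/\sqrt\om,\ \hat\varrho/\om\in L^2(\R^d)$. After a change on a null
set, $\om>0$ everywhere. Under these hypotheses $\HI$ is infinitesimally
$H_0$-bounded. By the Kato--Rellich theorem, $H$ is self-adjoint on $D(H_0)$
and bounded below, and each core for $H_0$ is a core for $H$.

To avoid combinatorial factors we use Guichardet's description of $\F$
\cite{Gu}. Let $\cX$ be the set of finite subsets of $\R^d$, with the measure
\[
\int F(\sigma)\,d\sigma=F(\emptyset)+\sum_{n\geq1}\frac1{n!}
\int F(\{k_1,\dots,k_n\})\,dk_1\cdots dk_n .
\]
Multiplying the $n$-boson component by $\sqrt{n!}$ identifies $\F$ with
$L^2(\cX)$ and $\cH$ with $L^2(\cX;L^2(\R^d))$. Since a set of $n$ points has
$n!/(j!(n-j)!)$ subsets of size $j$,
\begin{equation}\label{split}
\iint F(\lambda,\nu)\,d\lambda\,d\nu
=\int\sum_{\lambda\subseteq\mu}F(\lambda,\mu\setminus\lambda)\,d\mu
\end{equation}
for nonnegative or integrable $F$. In particular, a property of almost every
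$\mu$ holds for $\lambda\cup\nu$ for almost every pair $(\lambda,\nu)$. Note
also that almost every $\nu$ is disjoint from a given $\lambda$. The coherent
vector of $h\in L^2(\R^d)$ is
\begin{equation}\label{coh}
\eps_h(\sigma)=\prod_{k\in\sigma}h(k),\qquad\text{and}\qquad
\ip{\eps_h}{\eps_{h'}}=e^{\ip{h}{h'}} .
\end{equation}

Write $\om(\sigma)=\sum_{k\in\sigma}\om(k)$, and omit the braces around a
single point. The Hamiltonian then acts by
\begin{equation}\label{act}
(H\Phi)(\sigma)=(\Hp+\om(\sigma))\Phi(\sigma)
+\int v(k)^*\Phi(\sigma\cup k)\,dk
+\sum_{k\in\sigma}v(k)\Phi(\sigma\setminus k).
\end{equation}
We will need the standard fact that its domain is maximal.

\begin{Lemma}\label{dom}
Let $\Phi\in\cH$ with $\Phi(\sigma)\in D(\Hp)$ for almost every $\sigma$. If the
right hand side of \eqref{act} defines a vector $\Phi'\in\cH$, then
$\Phi\in D(H)$ and $H\Phi=\Phi'$.
\end{Lemma}

\begin{proof}
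As $\int\|v(k)\|^2dk<\infty$, the last two terms of \eqref{act} are square
integrable over $\{|\sigma|\leq n\}$. Hence so is the first, which means that
$\Phi_n=1_{\{|\sigma|\leq n\}}\Phi\in D(H_0)$. If $\Xi\in D(H_0)$ is supported
in $\{|\sigma|<n\}$, then
$\ip{H\Xi}{\Phi}=\ip{H\Xi}{\Phi_n}=\ip{\Xi}{H\Phi_n}=\ip{\Xi}{\Phi'}$.
Such $\Xi$, with $n$ arbitrary, form a core for the self-adjoint operator $H$.
\end{proof}

\section{The Gibbs measure}\label{S3}

As in \cite[Section 5]{BHLMS}, we work under the following

\medskip\noindent
{\bf Assumption:} $H$ has a normalized ground state $\Psi$, and
\begin{equation}\label{IR}
C_\varrho=\int\frac{|\hat\varrho(k)|^2}{2\om(k)^3}\,dk<\infty .
\end{equation}

Let $E_0$ be the ground state energy and $\bH=H-E_0\geq0$. Then $\cN$ is the
probability measure on $C(\R,\R^d)$ determined by
\begin{equation}\label{fdd}
\int\prod_{j=1}^n g_j(q_{t_j})\,d\cN(q)
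=\ip{\Psi}{g_1e^{-(t_2-t_1)\bH}g_2\cdots e^{-(t_n-t_{n-1})\bH}g_n\Psi}
\end{equation}
for $t_1<\dots<t_n$ and bounded Borel functions $g_j$ of the particle position.
This is the definition in \cite[Section 4]{BHLMS}, where the same formula
characterizes the joint process of particle and field, and $\cN$ is its
particle marginal. Equivalently, $\cN$ is the infinite volume limit of the Gibbs
measures with pair potential
\[
W(x,t)=-\frac12\int\frac{|\hat\varrho(k)|^2}{2\om(k)}\cos(kx)\,
e^{-\om(k)|t|}\,dk ;
\]
see the Appendix. We will use only \eqref{fdd}.

\section{From the eigenvalue equation to Gibbs averages}\label{S4}

For a path $q$ put
\[
h_q^+(k)=-\int_0^\infty e^{-t\om(k)}v_{q_t}(k)\,dt,\qquad
h_q^-(k)=-\int_0^\infty e^{-t\om(k)}v_{q_{-t}}(k)\,dt,
\]
and let $\eps_q^\pm$ be the coherent vector of $h_q^\pm$. With
$u(k)=\|v(k)\|/\om(k)$ we have
\begin{equation}\label{bounds}
|h_q^\pm|\leq u,\qquad|\eps_q^\pm|\leq\eps_u,\qquad
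\|u\|^2=C_\varrho,\qquad\|\eps_u\|^2=e^{C_\varrho}.
\end{equation}
Moreover, because $\om$ and $|\hat\varrho|$ are even,
\begin{equation}\label{cross}
-\ip{h_q^-}{h_q^+}=2\int_{-\infty}^0ds\int_0^\infty dt\,W(q_t-q_s,t-s).
\end{equation}

\begin{Theorem}[Betz, Hiroshima, L\H{o}rinczi, Minlos, Spohn]\label{main}
For every bounded operator $B$ on $\F$ and every $g\in L^\infty(\R^d)$,
\begin{equation}\label{formula}
\ip{\Psi}{(g\otimes B)\Psi}
=\int g(q_0)\,\ip{\eps_q^-}{B\eps_q^+}\,e^{-\ip{h_q^-}{h_q^+}}\,d\cN(q).
\end{equation}
\end{Theorem}

In \cite{BHLMS} the statement is transported to a Gaussian $L^2$-space by the
Wiener--It\^o--Segal isomorphism. This unitary map takes $\eps_h$ to the Wick
exponential ${:}\exp(\xi(f)){:}$ with $\hat f(k)=\sqrt{2\om(k)}\,h(-k)$, in the
convention where $\varrho(\cdot-x)$ has Fourier transform
$\hat\varrho(k)e^{ikx}$. It therefore takes $\eps_q^\pm$ to the vectors
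${:}\exp(\xi(f_q^\pm)){:}$ of that paper. In view of \eqref{cross}, the case
$g=1$ of \eqref{formula} is exactly \cite[Theorem 5.1]{BHLMS}. The factor $g$
appears in Corollary 5.3 there.

\begin{proof}
For $\tau=\{k_1,\dots,k_n\}$ define $\Psi_\tau(\sigma)=\Psi(\tau\cup\sigma)$.
In the usual notation, $\Psi_\tau=a_{k_1}\cdots a_{k_n}\Psi$.

\medskip\noindent
{\it Step 1: The eigenvalue equation.}
We claim that for almost every $\tau$ the vector $\Psi_\tau$ lies in $D(H)$ and
\begin{equation}\label{pull}
(\bH+\om(\tau))\Psi_\tau=-\sum_{k\in\tau}v(k)\Psi_{\tau\setminus k}.
\end{equation}
If $H$ is read as the expression \eqref{act}, then \eqref{pull} at the point
$\sigma$ is just the equation $(\bH\Psi)(\tau\cup\sigma)=0$. So only the domain
is in question, and we use induction on $|\tau|$, starting from
$\Psi_\emptyset=\Psi$. If $\Psi_\tau\in D(H)$, then by \eqref{split}
\[
\int\om(k)\|\Psi_{\tau\cup k}\|^2\,dk=\ip{\Psi_\tau}{\Hf\Psi_\tau}<\infty .
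\]
Thus the claim for $|\tau|=n-1$ implies that, for almost every $\tau$ of size
$n$, both $\Psi_\tau$ and the right hand side of \eqref{pull} belong to $\cH$.
Lemma \ref{dom} gives $\Psi_\tau\in D(H)$.

\medskip\noindent
{\it Step 2: Correlation functions.}
For $\tau\neq\emptyset$ we have
$(\bH+\om(\tau))^{-1}=\int_0^\infty e^{-r\om(\tau)}e^{-r\bH}\,dr$. Use this to
iterate \eqref{pull} down to $\Psi_\emptyset$, and replace the integration
variables $r_1,\dots,r_n$ by $t_j=r_1+\dots+r_j$. For all $\tau$ outside a null
set $Z$, the result is
\begin{equation}\label{vec}
\begin{split}
\Psi_\tau=(-1)^n\sum\int_{0<t_1<\dots<t_n}&e^{-\sum_jt_j\om(k_j)}\;
e^{-t_1\bH}v(k_1)\,e^{-(t_2-t_1)\bH}v(k_2)\\
&\cdots e^{-(t_n-t_{n-1})\bH}v(k_n)\Psi\;dt ,
\end{split}
\end{equation}
where the outer sum runs over the $n!$ orderings $(k_1,\dots,k_n)$ of $\tau$.
On the other hand, splitting $(0,\infty)^n$ according to the order of the
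coordinates gives
\begin{equation}\label{scal}
\eps_q^\pm(\tau)=(-1)^n\sum\int_{0<t_1<\dots<t_n}e^{-\sum_jt_j\om(k_j)}\;
v_{q_{\pm t_1}}(k_1)\cdots v_{q_{\pm t_n}}(k_n)\;dt .
\end{equation}
Now insert \eqref{vec} in both entries of $\ip{\Psi_\sigma}{g\Psi_\tau}$, with
times $s_1<\dots<s_m$ in the first entry, and move all operators to the second
entry. The scalar product under the integral is then the right hand side of
\eqref{fdd} for the times $-s_m<\dots<-s_1<0<t_1<\dots<t_n$. The factors
$\bar v$ sit at the negative times, $g$ at time $0$, and the factors $v$ at the
positive times. By \eqref{scal} and Fubini's theorem,
\begin{equation}\label{corr}
\ip{\Psi_\sigma}{g\Psi_\tau}
=\int g(q_0)\,\overline{\eps_q^-(\sigma)}\,\eps_q^+(\tau)\,d\cN(q)
\qquad\text{for all }\sigma,\tau\notin Z .
\end{equation}
Taking $g=1$ and $\sigma=\tau$ shows that $\|\Psi_\tau\|\leq\eps_u(\tau)$.

\medskip\noindent
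{\it Step 3: Inclusion--exclusion.}
In \eqref{corr} replace $\sigma,\tau$ by $\sigma\cup\lambda,\tau\cup\lambda$,
multiply by $(-1)^{|\lambda|}$ and integrate over $\lambda$. This is permitted
for almost all $\sigma,\tau$, since then both unions avoid $Z$ for almost every
$\lambda$. By \eqref{split}, the left hand side becomes
\begin{align*}
&\iint(-1)^{|\lambda|}
\ip{\Psi(\sigma\cup\lambda\cup\nu)}{g\Psi(\tau\cup\lambda\cup\nu)}_{L^2(\R^d)}
\,d\nu\,d\lambda\\
&\qquad=\int\Bigl(\sum_{\lambda\subseteq\mu}(-1)^{|\lambda|}\Bigr)
\ip{\Psi(\sigma\cup\mu)}{g\Psi(\tau\cup\mu)}_{L^2(\R^d)}\,d\mu ,
\end{align*}
and the sum in brackets vanishes unless $\mu=\emptyset$. On the right hand side
the integrand acquires, by \eqref{coh}, the factor
\[
\int(-1)^{|\lambda|}\,\overline{\eps_q^-(\lambda)}\,\eps_q^+(\lambda)\,d\lambda
=e^{-\ip{h_q^-}{h_q^+}} .
\]
On either side the integral of the absolute value is at most
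$\|g\|_\infty\eps_u(\sigma)\eps_u(\tau)e^{C_\varrho}$, by the Cauchy--Schwarz
inequality, the last line of Step 2 and \eqref{bounds}. This justifies the
rearrangements, and we obtain
\begin{equation}\label{kernel}
\ip{\Psi(\sigma)}{g\Psi(\tau)}_{L^2(\R^d)}
=\int g(q_0)\,\overline{\eps_q^-(\sigma)}\,\eps_q^+(\tau)\,
e^{-\ip{h_q^-}{h_q^+}}\,d\cN(q).
\end{equation}

This is the theorem in kernel form. Integrating \eqref{kernel} against
$\alpha(\sigma)\overline{\beta(\tau)}$ with $\alpha,\beta\in\F$ gives
\eqref{formula} for $B=\ip{\beta}{\cdot\,}\alpha$, hence for all $B$ of finite
rank. For bounded $B$, apply this to $BP_n$, where $P_n$ are orthogonal
projections of finite rank converging strongly to $1$. By \eqref{bounds} the
integrands are bounded by $\|g\|_\infty\|B\|e^{2C_\varrho}$, and dominated
convergence completes the proof.
\end{proof}

The extension to unbounded observables \cite[Proposition 5.2]{BHLMS} follows by
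the truncation used there.

\begin{Proposition}
If $B$ is self-adjoint in $\F$ and $\int\|B\eps_q^\pm\|^2\,d\cN(q)<\infty$, then
$\Psi\in D(1\otimes B)$ and \eqref{formula} remains valid.
\end{Proposition}

\begin{proof}
Let $B_n=B1_{[-n,n]}(B)$. Theorem \ref{main} for $B_n^2$ gives
\[
\|(1\otimes B_n)\Psi\|^2\leq
e^{C_\varrho}\int\|B\eps_q^-\|\,\|B\eps_q^+\|\,d\cN(q)
\]
for all $n$, so $\Psi\in D(1\otimes B)$. In \eqref{formula} for $B_n$ the
integrand is dominated by a constant multiple of $\|B\eps_q^+\|$, and we may let
$n\to\infty$.
\end{proof}

\begin{Remark}
The special form of $\Hp$ played no role in the proof of Theorem \ref{main}, nor
did the plane waves in $v_x(k)$. The same proof applies to any semibounded
particle Hamiltonian coupled through multiplication operators $v(k)$ whose
norms satisfy our integrability conditions, provided there is a measurable
process satisfying \eqref{fdd}. The spin-boson model with the path measure of
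\cite{HHL} is an example.
\end{Remark}

\section{Bounds on the number of bosons}\label{S5}

Two of the applications in \cite[Section 6]{BHLMS} can be read off from
\eqref{corr}, before any inversion.

\begin{Example}{\bf Momentum density}\\
For $g=1$ and $\sigma=\tau=\{k\}$, the real part of \eqref{corr} reads
\[
\|a_k\Psi\|^2=\frac{|\hat\varrho(k)|^2}{2\om(k)}
\int_{-\infty}^0ds\int_0^\infty dt\,e^{-\om(k)(t-s)}
\int\cos(k(q_t-q_s))\,d\cN(q)
\]
for almost every $k$. This is the identity behind the upper and lower bounds of
\cite[Example 6.4]{BHLMS}.
\end{Example}

\begin{Example}{\bf Probability of $n$ bosons}\\
Since $\Psi(\tau)=\Psi_\tau(\emptyset)$ and $\emptyset$ has mass one,
$\|\Psi(\tau)\|\leq\|\Psi_\tau\|\leq\eps_u(\tau)$. This is a bound of
Fr\"ohlich's type, cf.\ \cite{DP}. The probability of finding $n$ bosons
therefore satisfies
\[
p_n=\int_{|\tau|=n}\|\Psi(\tau)\|^2\,d\tau\leq\frac{C_\varrho^n}{n!}.
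\]
In \cite[Example 6.1]{BHLMS} this is obtained for $W<0$, and otherwise with an
additional factor $e^{C_\varrho}$.
\end{Example}

\section{Appendix}

\subsection*{Construction of the path measure}

We show that a measure satisfying \eqref{fdd} exists and is the limit of the
finite volume Gibbs measures. The argument is that of
\cite[Theorem 4.1]{BHLMS}, and no part of it enters the computation in Section
\ref{S4}.

Let $E_{\mathrm p}$ be the ground state energy of $\Hp$, and let $\cN^0$ be the
law of the stationary diffusion with generator
$-\psi_0^{-1}(\Hp-E_{\mathrm p})\psi_0$. Let $\mathcal G$ be the law of the
centred Gaussian process for which $\xi_s(f)$ and $\xi_t(f')$ have covariance
$\int\overline{\hat f}\,\hat f'\,e^{-\om|t-s|}(2\om)^{-1}dk$, for real $f,f'$.
Under $\cP^0=\cN^0\otimes\mathcal G$, the process $X_t=(q_t,\xi_t)$ is
stationary, reversible and Markov. Identify $\cH$ with the $L^2$-space of its
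stationary measure, by means of division by $\psi_0$ and the
Wiener--It\^o--Segal isomorphism. We quote two standard facts; see \cite{Ne}
and \cite[Chapter 6]{LHB}. The first is the Feynman--Kac--Nelson formula: for
$a<b$ and $\Phi,\Phi'\in\cH$,
\begin{gather*}
\ip{\Phi}{e^{-(b-a)\bH}\Phi'}
=\int\overline{\Phi(X_a)}\,M_{a,b}\,\Phi'(X_b)\,d\cP^0,\\
M_{a,b}=\exp\Bigl((b-a)(E_0-E_{\mathrm p})
-\int_a^b\xi_s(\varrho(\cdot-q_s))\,ds\Bigr).
\end{gather*}
The second is that this semigroup improves positivity, so that the ground state
is unique and can be chosen strictly positive.

For a bounded measurable function $F$ of $q|_{[-S,S]}$, put
\[
Q_F(\Phi,\Phi')=\int\overline{\Phi(X_{-S})}\,F(q)\,M_{-S,S}\,\Phi'(X_S)\,d\cP^0 .
\]
This form is bounded, because
\[
|Q_F(\Phi,\Phi')|\leq\|F\|_\infty\ip{|\Phi|}{e^{-2S\bH}|\Phi'|}
\leq\|F\|_\infty\|\Phi\|\|\Phi'\| .
\]
The map $F\mapsto Q_F(\Psi,\Psi)$ defines a probability measure on
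$C([-S,S],\R^d)$. By the Markov property and $e^{-t\bH}\Psi=\Psi$, it satisfies
\eqref{fdd} for times in $[-S,S]$. These measures are thus consistent in $S$,
and Kolmogorov's extension theorem yields $\cN$.

The finite volume Gibbs measure $\cN_T$ is the probability measure proportional
to
\[
\exp\Bigl(-\int_{-T}^T\int_{-T}^TW(q_t-q_s,t-s)\,ds\,dt\Bigr)\,d\cN^0(q).
\]
Up to a constant, this density is the Gaussian integral
$\int M_{-T,T}\,d\mathcal G$. For $T>S$ the Markov property therefore gives
\[
\int F\,d\cN_T=Q_F(\Phi_T,\Phi_T),\qquad
\Phi_T=\frac{e^{-(T-S)\bH}1}{\|e^{-T\bH}1\|}.
\]
By the spectral theorem $e^{-T\bH}1\to\ip{\Psi}{1}\Psi$, and $\ip{\Psi}{1}>0$.
Hence $\Phi_T\to\Psi$, and $\int F\,d\cN_T\to\int F\,d\cN$ as $T\to\infty$.

\end{document}
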